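\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Non-perturbative Schatten bounds]{Non-perturbative Schatten class bounds for functions of Schr\"odinger operators}
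\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_0=-\Delta$ and $H_1=-\Delta+V$ in $L^2(\bbR^d)$. We prove that Schatten norms of $f(H_1)-f(H_0)$ obey bounds that are linear in the size of $V$, however large $V$ is. For $d\geq3$ we obtain a scale invariant inequality in $\Sch_{d-1}$, valid for every real $V\in L^{d/2}$ and on the whole energy axis. For $f$ compactly supported in $(0,\infty)$ and $p\geq1$, we find the exact Besov smoothness required for such a bound in $\Sch_p$ in terms of the summability or the decay of $V$; long range potentials are included. These results follow from an operator theoretic theorem whose hypothesis involves only the unperturbed resolvent.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec.a}

\subsection{Overview}

Consider the operators
$$
H_0=-\Delta,\qquad H_1=-\Delta+V\qquad\text{in }L^2(\bbR^d),
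$$
with a real-valued potential $V$, and the difference
$$
D(f):=f(H_1)-f(H_0).
$$
Suppose that $\abs{V(x)}\leq C\jap{x}^{-\rho}$ with $\rho>1$, where $\jap{x}=(1+\abs{x}^2)^{1/2}$. Frank and Pushnitski \cite{FP3} proved that $D(f)$ belongs to the Schatten class $\Sch_p$ if
\begin{equation}
p>\max\Bigl\{\frac{d-1}{\rho-1},\frac d\rho\Bigr\}
\label{a1}
\end{equation}
and $f$ is a function in the Besov class $B^{1/p}_{p,p}$ with compact support in $(0,\infty)$. Their proof requires Kato smoothness with respect to both $H_0$ and $H_1$. It therefore bounds $\norm{D(f)}_p$ in terms of the constant in the limiting absorption principle (LAP) for $H_1$. For trapping potentials this constant grows exponentially with a power of the coupling, and at eigenvalues it is infinite.

In the study of Fermi gases, where the problem originates, one wants inequalities of Lieb--Thirring type, in which $V$ enters only through a norm. The aim of this paper is to prove such inequalities for $D(f)$. We show that the LAP for $H_1$ can be dispensed with, and that the bound predicted by first order perturbation theory holds at every coupling.

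\subsection{A scale invariant bound}

Let $e_n(f)$ be the distance, in the supremum norm on $\bbR$, from $f$ to the set of bounded rational functions of degree at most $n$. We denote by $\calR_p$ the class of functions with
$$
\norm{f}_{\calR_p}:=\norm{f}_{\infty}+\Bigl(\sum_{n=1}^\infty e_n(f)^p\Bigr)^{1/p}<\infty .
$$
This quantity is invariant under translations and dilations. If the distance is measured in BMO instead, then by a theorem of Peller \cite[Chapter 6]{Pe} the condition $\{e_n\}\in\ell^p$ describes $B^{1/p}_{p,p}$. Thus $\calR_p$ is the counterpart, for the uniform norm, of the class used in \cite{FP3}; see \cite{Pek} for more on such classes.

\begin{theorem}\label{thm.a1}
Let $d\geq3$ and $d-1\leq p<\infty$. Then for all real $V\in L^{d/2}(\bbR^d)$ and all $f\in\calR_p$,
\begin{equation}
\norm{f(-\Delta+V)-f(-\Delta)}_p\leq C_{d,p}\,\norm{f}_{\calR_p}\norm{V}_{L^{d/2}} .
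\label{a2}
\end{equation}
For $1\leq p<d-1$ this inequality is false.
\end{theorem}

Here $H_1$ is the form sum. There is no condition on the size or sign of $V$, on zero energy resonances, or on the support of $f$. The class $\calR_p$ cannot be replaced by $B^{1/p}_{p,p}$, which contains unbounded functions. Indeed, if $f$ is supported in $(-\infty,0)$ and $E<0$ is an eigenvalue of $H_1$, then $\norm{D(f)}\geq\abs{f(E)}$.

\subsection{Sharp Besov conditions}

Now let $d\geq1$. Fix a compact interval $I_0\subset(0,\infty)$ of positive length and a number $M\geq0$. For $n\in\bbZ^d$ let $Q_n=n+[0,1)^d$, and put
$$
[V]_q:=\Bigl(\sum_{n\in\bbZ^d}\norm{V}_{L^2(Q_n)}^q\Bigr)^{1/q}.
$$
This is the norm of $\ell^q(L^2)$; for $q\geq2$ it does not exceed $\norm{V}_{L^q}$. If $V\geq-M$ and $[V]_q<\infty$, then $H_1$ is essentially self-adjoint on $C_0^\infty(\bbR^d)$. Set
$$
s(p,q):=\max\Bigl\{\frac1p,\ \ 1+\frac dp-\frac dq,\ \ 1+\frac1p-\frac{d+1}{2q}\Bigr\}.
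$$

\begin{theorem}\label{thm.a2}
Let $1\leq p,q<\infty$ and $s>0$. There is a constant $C$ such that
\begin{equation}
\norm{D(f)}_p\leq C\norm{f}_{B^s_{p,1}}[V]_q
\label{a3}
\end{equation}
for all $V\geq-M$ and all continuous $f$ supported in $I_0$, if and only if
$$
q\leq p\quad\text{and}\quad s\geq s(p,q).
$$
If $q\leq p$ and $s(p,q)=1/p$, then \eqref{a3} also holds with $\norm{f}_{\calR_p}$ in place of the Besov norm.
\end{theorem}

The theorem includes the range $q>(d+1)/2$, in which the LAP in terms of $[V]_q$ fails even for the free resolvent. For potentials with pointwise decay the answer is as follows.

\begin{theorem}\label{thm.a3}
Let $\rho>0$, $s>0$ and $1\leq p<\infty$, with $p>d/\rho$ and $p(\rho-1)\neq d-1$. There is a constant $C$ such that
\begin{equation}
\norm{D(f)}_p\leq C\norm{f}_{B^s_{p,1}}\norm{\jap{x}^\rho V}_{L^\infty}
\label{a4}
\end{equation}
for all $V\geq-M$ and all continuous $f$ supported in $I_0$, if and only if
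$$
s\geq\max\Bigl\{\frac1p,\ 1-\rho+\frac dp\Bigr\}.
$$
If $p(\rho-1)>d-1$, then \eqref{a4} also holds with $\norm{f}_{\calR_p}$ in place of the Besov norm.
\end{theorem}

This covers long range potentials, with no assumption on their derivatives, as well as exponents $p$ below the threshold $(d-1)/(\rho-1)$ in \eqref{a1}.

\subsection{An operator theoretic bound}\label{sec.a4}

Let $H_0$ be any self-adjoint operator in a Hilbert space $\calH$, and let
\begin{equation}
H_1=H_0+G^*JG,\qquad J=J^*,\quad\norm{J}\leq1,
\label{a5}
\end{equation}
where $G$ is a bounded operator from $\calH$ to a Hilbert space $\calK$. Both spaces are separable. Write $R_j(z)=(H_j-z)^{-1}$ and, for $\Im z>0$,
$$
K(z):=GR_0(z)G^*,\qquad
\gamma_p(z):=\norm{\Im K(z)}_p+\norm{K(z)}_{p,\infty}.
$$
Here $\norm{\cdot}_{p,\infty}$ is the weak Schatten quasinorm, so $\gamma_p(z)\leq2\norm{K(z)}_p$.

\begin{theorem}\label{thm.a4}
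Let $1\leq p<\infty$ and $a\geq0$, and let $\Lambda$ be a bounded open interval. Assume that
\begin{equation}
\gamma_p(x+iy)\leq\Gamma y^{-a},\qquad x\in\Lambda,\quad 0<y\leq\abs{\Lambda}.
\label{a6}
\end{equation}
\begin{enumerate}[\rm (i)]
\item
If $f$ is supported in a compact interval $\Lambda_0\subset\Lambda$, then
$$
\norm{D(f)}_p\leq C(p,a,\Lambda,\Lambda_0)\,\Gamma\,\norm{f}_{B^{a+1/p}_{p,1}} .
$$
\item
If $a=0$ and $\chi\in C_0^\infty(\Lambda)$, then $\norm{D(\chi f)}_p\leq C(p,\Lambda,\chi)\,\Gamma\,\norm{f}_{\calR_p}$.
\item
If $\gamma_p\leq\Gamma$ on the whole upper half-plane, then
$$
\norm{D(f)}_p\leq C(p)\,\Gamma\,\norm{f}_{\calR_p}.
$$
\end{enumerate}
\end{theorem}

Nothing is assumed about the spectrum of $H_1$, which may have a singular part in $\Lambda$.

\subsection{Discussion}

The closest earlier results are those of Frank and Pushnitski. In \cite{FP1} they treat $p=1$, including integral conditions on $V$, and in \cite{FP3} they treat all $p$ under pointwise conditions. In \cite{FP2} they prove an abstract estimate for $H_1-H_0=G_1^*G_0$, with $G_0$ smooth with respect to $H_0$ and $G_1$ smooth with respect to $H_1$. Theorem~\ref{thm.a4} replaces these two hypotheses by a single one on $H_0$. For $a=0$ it is a Schatten class version of the supersmoothness of Kato and Yajima \cite{KY}.

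Bounds that need no information on $H_1$ are known for Lipschitz functions \cite{PS} and for H\"older functions \cite{AP}, in terms of Schatten norms of $H_1-H_0$. They do not reach the critical smoothness $1/p$. The paper \cite{AP} also relates the classes $B^{1/p}_{p,p}$ to finite rank perturbations. For the scattering matrix at one energy, estimates valid at arbitrary coupling go back to Sobolev and Yafaev \cite{SY}; see also \cite{FS}. Lemma~\ref{lma.c2} below adapts their idea. The restriction and resolvent estimates for the free Laplacian that we use are due to Frank and Sabin \cite{FS}.

Our results do not contain those of \cite{FP3}, since we do not treat $p<1$ or unbounded $f$. The optimality statements refer to inequalities that are uniform in $V$, and not to the inclusion $D(f)\in\Sch_p$ for an individual potential. We do not claim that $\calR_p$ is the largest class for which \eqref{a2} holds.

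\subsection{Some ideas of the proof}

For large $V$ the Born series diverges, and its terms grow like powers of $V$. We expand both $R_0$ and $R_1$ around the resolvent of the \emph{damped} operator
$$
L=H_0-iG^*G .
$$
Such an auxiliary operator is familiar from the functional model approach to scattering theory \cite{Na}. Its advantage here is that each term of the expansion is bounded in operator norm independently of $G$. Stopping after finitely many terms, we obtain
$$
D(f)=D^\flat(f)+D^\sharp(f).
$$
The part $D^\flat(f)$ factorises through the Hankel operator with symbol $f$, and its $\Sch_p$ norm is $O(\Gamma)$. The remainder $D^\sharp(f)$ contains all resonance effects. At any given $z$, however, only $O(\Gamma^p)$ channels can resonate, and self-adjointness limits the contribution of each of them. This leads to
$$
\norm{D^\sharp(f)}\leq C\norm{f}_\infty,\qquad
\norm{D^\sharp(f)}_1\leq C\Gamma^p\norm{f}_{B^1_{1,1}} .
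$$
Interpolation between these two bounds produces both the class $\calR_p$ and the first power of $\Gamma$.

\subsection{Consequences for the Fermi gas}

The function $(x-\mu)_-$ governs the energy cost of a potential in a Fermi sea \cite{FLLS}. Smoothed step functions appear in Anderson's orthogonality catastrophe \cite{GKMO,Pu}. Fix $\mu>0$ and a smooth function $\theta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Put $\theta_\eps(x)=\theta((x-\mu)/\eps)$.

\begin{corollary}\label{cor.a5}
For all $V\geq-M$ and $0<\eps<\min\{1/2,\mu/4\}$,
$$
\norm{(H_1-\mu)_--(H_0-\mu)_-}_1\leq C[V]_1,\qquad
\norm{D(\theta_\eps)}_2^2\leq C\abs{\log\eps}\,[V]_{2d/(d+1)}^2,
$$
where $C$ depends only on $d$, $\mu$, $M$ and $\theta$.
\end{corollary}

For a bounded potential filling a large box, the first bound is proportional to the volume of the box.

\subsection{The structure of the paper}

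Sections~\ref{sec.b}--\ref{sec.d} are operator theoretic. Section~\ref{sec.b} collects standard facts, Section~\ref{sec.c} develops the damped expansion, and Section~\ref{sec.d} proves Theorem~\ref{thm.a4}. In Section~\ref{sec.e} we verify the hypothesis \eqref{a6} for Schr\"odinger operators. The remaining results, including their optimality, are proved in Section~\ref{sec.f}.

\section{Preliminaries}\label{sec.b}

Throughout, $1\leq p<\infty$.

\subsection{Schatten classes}

For a bounded operator $A$, let $s_n(A)$ be its distance to the operators of rank less than $n$. Then $\norm{A}_p^p=\sum_n s_n(A)^p$, $\norm{A}_{p,\infty}=\sup_n n^{1/p}s_n(A)$, and
\begin{equation}
s_{m+n-1}(AB)\leq s_m(A)s_n(B).
\label{b1}
\end{equation}
The norm $\norm{\cdot}_p$ is lower semicontinuous under weak operator convergence. We will use Douglas' lemma: if $AA^*\leq c^2BB^*$, then $A=BY$ with $\norm{Y}\leq c$.

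\begin{lemma}\label{lma.b1}
Let $\nu>0$, and suppose that $\norm{A_k}\leq\alpha_k$ and $\norm{A_k}_1\leq\nu2^k\alpha_k$ for $k\geq0$. Then
$\norm{\sum_kA_k}_p^p\leq C_p\,\nu\sum_k2^k\alpha_k^p$.
\end{lemma}

\begin{proof}
The case $p=1$ is trivial, so let $p>1$. Put $A=\sum_kA_k$ and $t_k=\nu2^k$. Then
$$
s_n(A)\leq\frac1n\sum_{i\leq n}s_i(A)\leq F(n),\qquad F(t):=\sum_k\alpha_k\min\{1,t_k/t\}.
$$
Since $F$ is non-increasing, $\norm{A}_p^p\leq\int_0^\infty F^p\,dt\leq\sum_{l\in\bbZ}t_lF(t_l)^p$. The sequence $t_l^{1/p}F(t_l)$ is the convolution of $t_k^{1/p}\alpha_k$ with the summable sequence $2^{l/p}\min\{1,2^{-l}\}$. Young's inequality completes the proof.
\end{proof}

The next lemma is a form of an estimate from \cite{FP2}.

\begin{lemma}\label{lma.b2}
Let $X$ be an operator in $L^2(\bbR)$, and let $F_1,F_2$ be operators of multiplication by operator-valued functions in $L^2(\bbR;\calK)$. Then
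$$
\norm{F_1(X\otimes I)F_2}_p\leq\norm{X}_p\,\sup_x\norm{F_1(x)}_{2p}\,\sup_x\norm{F_2(x)}_{2p}.
$$
\end{lemma}

\begin{proof}
The bound $\norm{F(X\otimes I)}_r\leq\norm{X}_r\sup_x\norm{F(x)}_r$ is obvious for the operator norm. For $r=2$ it follows by computing with the integral kernel. By complex interpolation it holds for $r=2p$. Now write $X=X_1X_2$ with $\norm{X_i}_{2p}^2=\norm{X}_p$ and use H\"older's inequality.
\end{proof}

\subsection{Besov classes}\label{sec.b2}

We use the inhomogeneous Besov norms on $\bbR$. On functions supported in a fixed compact interval, a smooth change of variable changes these norms by at most a constant factor.

Take sufficiently smooth compactly supported wavelets \cite{Me} and fix $j_0\geq0$. Any $f\in B^{a+1/p}_{p,1}$ with $a\geq0$ is a uniformly convergent sum of layers
\begin{equation}
f_j(x)=\sum_{l\in\bbZ}c_{j,l}\,\psi(2^jx-l),\quad j\geq j_0,\qquad
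\sum_j2^{ja}\norm{c_{j,\cdot}}_{\ell^p}\leq C\norm{f}_{B^{a+1/p}_{p,1}} .
\label{b2}
\end{equation}
Here $\psi\in C^3$ is the wavelet or, in one additional layer with $j=j_0$, the scaling function. Only those terms whose supports meet $\supp f$ are present.

We also need Dyn'kin's almost analytic extension \cite{Dy}. Let $g\in C^2$ be real and supported in $[-\delta,\delta]$, where $\delta<1$. Choose real even functions $\phi,\phi_0\in C_0^\infty$ with small supports, such that $\int\phi=1$ and $\phi_0=1$ near $0$. Put
$$
\widetilde g(x+iy)=\phi_0(y)\int\phi(t)\bigl(g(x-yt)+iyg'(x-yt)\bigr)dt .
$$
This function is supported in $(-1,1)+i(-1,1)$, and $\bar\partial\widetilde g=O(\abs{y})$. The $\bar\partial$ derivative of the integral has the form $y^{-1}\int\phi_1(t)g(x-yt)dt$, where $\phi_1\in C_0^\infty$ is orthogonal to $1$ and $t$. Consequently,
\begin{equation}
\int_{y>0}\abs{\bar\partial\widetilde g}\,\frac{dx\,dy}{y}\leq C_\delta\norm{g}_{B^1_{1,1}} .
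\label{b3}
\end{equation}
For self-adjoint $H$, the Helffer--Sj\"ostrand formula reads
\begin{equation}
g(H)=\frac2\pi\Re\int_{y>0}\bar\partial\widetilde g(z)\,(H-z)^{-1}dx\,dy,
\label{b4}
\end{equation}
where $\Re A=(A+A^*)/2$.

\subsection{Hankel operators and rational functions}

Let $P_\pm$ be the orthogonal projections onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes, in $L^2(\bbR)$ or in $L^2(\bbR;\calK)$. Let $\Ha_g=P_-gP_+$ in $L^2(\bbR)$. We have
\begin{equation}
\norm{\Ha_g}\leq\norm{g}_\infty,\qquad\norm{\Ha_g}_1\leq C\norm{g}_{B^1_{1,1}} .
\label{b5}
\end{equation}
The second bound is part of Peller's theorem \cite[Chapter 6]{Pe}, which says that $\norm{\Ha_g}_1+\norm{\Ha_{\bar g}}_1$ is equivalent to the homogeneous $B^1_{1,1}$ seminorm of $g$.

If $r$ is a bounded rational function of degree at most $n$, where $n\geq1$, then $\Ha_r$ and $\Ha_{\bar r}$ have rank at most $n$. Hence this seminorm of $r$ is at most $Cn\norm{r}_\infty$, and so is the total variation of $r$. The Leibniz rule for second differences now gives
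\begin{equation}
\norm{\chi r}_{B^1_{1,1}}\leq C_\chi\,n\norm{r}_\infty,\qquad\chi\in C_0^\infty(\bbR).
\label{b6}
\end{equation}

\section{The damped Born expansion}\label{sec.c}

In this section and the next, $H_0$ and $H_1$ are as in \eqref{a5}. No constant depends on $H_0$, $G$ or $J$.

\subsection{The damped resolvent}

For $z=x+iy$ with $y>0$, put
$$
L=H_0-iG^*G,\quad R(z)=(L-z)^{-1},\quad U(z)=GR(z)G^*,\quad w(z)=\Im U(z).
$$
We often omit the argument $z$.

\begin{lemma}\label{lma.c1}
We have $\norm{U}\leq1$, $0\leq w\leq I$, and
\begin{equation}
w=UU^*+yGRR^*G^*=U^*U+yGR^*RG^* .
\label{c1}
\end{equation}
Moreover, $\norm{w(z)}_p\leq C\gamma_p(z)$.
\end{lemma}

\begin{proof}
The identities \eqref{c1} follow from
$$
\Im R=R(G^*G+y)R^*=R^*(G^*G+y)R .
$$
They imply $w\geq0$ and $\norm{U}^2\leq\norm{w}\leq\norm{U}$, so $\norm{w}\leq\norm{U}\leq1$.

Since $\Im K\geq0$, the operator $S=(I-iK)^{-1}$ is a contraction. The resolvent identity gives $GR=SGR_0$. Therefore $U=SK$ and $yGRR^*G^*=S(\Im K)S^*$. The last operator has $\Sch_p$ norm at most $\gamma_p$. Finally, $s_n(U)\leq\min\{1,\gamma_pn^{-1/p}\}$, and so
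$$
\norm{UU^*}_p^p\leq\sum_{n\geq1}\min\{1,\gamma_p^{2p}n^{-2}\}\leq2\gamma_p^p .\qedhere
$$
\end{proof}

Write $H_j=L+G^*\beta_jG$, where $\beta_0=iI$ and $\beta_1=J+iI$; then $\norm{\beta_j}\leq\sqrt2$. The operator $I+\beta_jU$ has the bounded inverse $I-\beta_jGR_jG^*$, and
$$
R_j=R-RG^*(I+\beta_jU)^{-1}\beta_jGR .
$$
Thus, for any integer $m\geq0$,
\begin{equation}
R_j=R-\sum_{k=0}^{m-1}T_{j,k}-\Theta_{j,m},
\label{c2}
\end{equation}
where
$$
T_{j,k}=RG^*\beta_j(-U\beta_j)^kGR,\qquad
\Theta_{j,m}=RG^*(I+\beta_jU)^{-1}\beta_j(-U\beta_j)^mGR .
$$

\subsection{The remainder}

We have no useful bound on the norm of $(I+\beta_jU)^{-1}$. The following lemma does not need one.

\begin{lemma}\label{lma.c2}
If $r\geq1$ and $r(1+m/2)\geq p$, then
$$
\norm{y\,\Theta_{j,m}(z)}_r^r\leq C(p,r,m)\,\gamma_p(z)^p .
$$
In particular,
\begin{equation}
y\norm{R_1(z)-R_0(z)}_p\leq C(p)\,\gamma_p(z).
\label{c3}
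\end{equation}
\end{lemma}

\begin{proof}
By \eqref{c1}, the $n$-th singular value of each of the operators $U$, $y^{1/2}GR$ and $y^{1/2}RG^*$ is at most $s_n(w)^{1/2}\leq1$. Hence $y\norm{T_{j,k}}\leq C_k$. As $y\norm{R_j}\leq1$ and $y\norm{R}\leq1$, it follows from \eqref{c2} that
\begin{equation}
y\norm{\Theta_{j,m}}\leq C_m .
\label{c4}
\end{equation}

Let $N$ be the number of eigenvalues of $w$ exceeding $1/8$, so that $N\leq8^p\norm{w}_p^p$. Then $\beta_jU=F+F'$, where $F$ has rank at most $N$ and $\norm{F'}\leq1/2$. The difference $(I+\beta_jU)^{-1}-(I+F')^{-1}$ has rank at most $N$, and so
$$
s_{N+1}\bigl((I+\beta_jU)^{-1}\bigr)\leq2 .
$$
By \eqref{b1}, for $n\geq1$,
$$
s_{N+1+(m+2)(n-1)}(y\,\Theta_{j,m})\leq C_m\,s_n(w)^{1+m/2}.
$$
We use \eqref{c4} for the first $N$ singular values and this bound for the others. The result is
$$
\norm{y\,\Theta_{j,m}}_r^r\leq CN+C\sum_ns_n(w)^{r(1+m/2)}\leq C\norm{w}_p^p .
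$$
Now apply Lemma~\ref{lma.c1}. The choice $m=0$, $r=p$ gives \eqref{c3}.
\end{proof}

\subsection{The main terms}

Fix $0<\eta\leq1$. Denote by $w_\eta$ and $U_\eta$ the operators of multiplication by $w(x+i\eta)$ and $U(x+i\eta)$ in $L^2(\bbR;\calK)$.

\begin{lemma}\label{lma.c3}
There are operators $Y,Y_{j,k}:\calH\to L^2(\bbR;\calK)$, with norms bounded by constants depending only on $k$, such that for every bounded compactly supported function $g$,
$$
\int_\bbR g(x)\,T_{j,k}(x+i\eta)\,dx=Y^*w_\eta^{1/2}(\Ha_g\otimes\beta_j)\,w_\eta^{1/2}Y_{j,k}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Define $A_\pm:\calH\to L^2(\bbR;\calK)$ by
$$
(A_+u)(x)=GR(x+i\eta)u,\qquad(A_-u)(x)=GR(x+i\eta)^*u .
$$
With $L_\eta=L-i\eta$ we have $R(x+i\eta)=i\int_0^\infty e^{ixt}e^{-itL_\eta}dt$. So $A_\pm$ is bounded and has range in $H^2_\pm$. We claim that
\begin{equation}
A_\pm A_\pm^*\leq4\pi P_\pm w_\eta P_\pm .
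\label{c5}
\end{equation}

Let $\varphi\in C_0^\infty((0,\infty);\calK)$ and $\widehat\varphi(x)=\int e^{ixt}\varphi(t)dt$; such $\widehat\varphi$ are dense in $H^2_+$. Put
$$
v(s)=\int_s^\infty e^{i(t-s)L_\eta^*}G^*\varphi(t)\,dt,\qquad s\in\bbR .
$$
By Plancherel's theorem, $\norm{A_+^*\widehat\varphi}=2\pi\norm{v(0)}$. Also, $G\widehat v=iU_\eta^*\widehat\varphi$. The function $e^{isH_0}v(s)$ is continuously differentiable and vanishes for large $s$, and
$$
\frac{d}{ds}\norm{v}^2=2\norm{Gv}^2+2\eta\norm{v}^2-2\Re(Gv,\varphi)\geq-2\Re(Gv,\varphi).
$$
Integrating over $(0,\infty)$ and using $\Re(iU^*)=w$, we get
$$
\norm{v(0)}^2\leq2\Re\int_\bbR(Gv,\varphi)\,ds=\frac1\pi(w_\eta\widehat\varphi,\widehat\varphi).
$$
This proves \eqref{c5} for $A_+$. If $H_0$ is replaced by $-H_0$, then $R(z)$ becomes $-R(-\bar z)^*$ and $w(z)$ becomes $w(-\bar z)$. Hence the bound for $A_-$ follows from the one for $A_+$ by the reflection $x\mapsto-x$.

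\emph{Step 2.} By \eqref{c5} and Douglas' lemma, $\norm{A_\pm}^2\leq4\pi$ and
$$
A_-=P_-w_\eta^{1/2}Y,\qquad(-U_\eta\beta_j)^kA_+=P_+w_\eta^{1/2}Y_{j,k},
$$
so far with $k=0$ in the second formula.

Let $k\geq1$. By \eqref{c1}, $U_\eta U_\eta^*\leq w_\eta$, so the leftmost factor $U_\eta$ equals $w_\eta^{1/2}$ times a contraction. Thus $(-U_\eta\beta_j)^kA_+=w_\eta^{1/2}Y_{j,k}$ with $\norm{Y_{j,k}}\leq C_k$. Since $U$ is bounded and analytic, this operator has range in $H^2_+$, and we may insert $P_+$ on the left. So the second formula holds for all $k$.

It remains to observe that the integral in the statement equals $A_-^*\,g\,\beta_j(-U_\eta\beta_j)^kA_+$.
\end{proof}

\begin{lemma}\label{lma.c4}
Assume \eqref{a6} with $a=0$ and $\Lambda=(-1,1)$. Let $g$ be real and supported in $[-\delta,\delta]$, where $\delta<1$. Then, uniformly in $0<\eta\leq1$,
$$
\norm{w_\eta^{1/2}(\Ha_g\otimes\beta_j)w_\eta^{1/2}}_p\leq C(p,\delta)\,\Gamma\,\bigl(\norm{\Ha_g}_p+\norm{g}_\infty\bigr).
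$$
\end{lemma}

\begin{proof}
Write
$$
\Ha_g=\1_\Lambda\Ha_g\1_\Lambda+\1_{\Lambda^c}\Ha_g+\1_\Lambda\Ha_g\1_{\Lambda^c}.
$$
By Lemmas~\ref{lma.b2} and \ref{lma.c1}, the first term contributes at most $C\Gamma\norm{\Ha_g}_p$.

For the other two terms we use a series expansion similar to the one in \cite[Section 3]{FP3}. Since $w$ is bounded and harmonic,
$$
\int_\bbR\frac{w(x+i\eta)}{1+x^2}\,dx=\pi\,w(i+i\eta).
$$
Put $\norm{\varphi}_*=\norm{\varphi}_{L^2(\Lambda)}+\sup_{\abs{x}\geq1}\abs{x\varphi(x)}$. By the last identity, the positivity of $w$ and Lemma~\ref{lma.c1},
$$
\Bigl\lVert\int_\bbR\abs{\varphi(x)}^2w(x+i\eta)\,dx\Bigr\rVert_p\leq C\Gamma\norm{\varphi}_*^2 .
$$
The left side is the square of the $\Sch_{2p}$ norm of the operator $h\mapsto w_\eta^{1/2}(\varphi\otimes h)$ from $\calK$ to $L^2(\bbR;\calK)$. So for a rank one operator $X=(\cdot,\varphi_2)\varphi_1$, H\"older's inequality gives
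\begin{equation}
\norm{w_\eta^{1/2}(X\otimes\beta_j)w_\eta^{1/2}}_p\leq C\Gamma\norm{\varphi_1}_*\norm{\varphi_2}_* .
\label{c6}
\end{equation}

Off the diagonal, $P_\pm$ has the kernel $\mp(2\pi i(x-t))^{-1}$. Let $g_n(t)=t^ng(t)$ and $u_n(x)=x^{-n-1}\1_{\Lambda^c}(x)$. Expanding the kernel in a geometric series, we find
$$
\1_{\Lambda^c}\Ha_g=\frac1{2\pi i}\sum_{n\geq0}(\cdot,P_+g_n)\,u_n,\qquad
\1_\Lambda\Ha_g\1_{\Lambda^c}=\frac1{2\pi i}\sum_{n\geq0}(\cdot,u_n)\,\1_\Lambda P_-g_n .
$$
Here $\norm{u_n}_*=1$ and $\norm{P_\pm g_n}_*\leq C_\delta\,\delta^n\norm{g}_\infty$. Apply \eqref{c6} and sum over $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm.a4}}\label{sec.d}

Shifting $H_j$, or replacing $(H_j,G)$ by $(H_j/t,G/\sqrt t)$, only makes an affine change of the variable in $K(z)$. So we may assume that $\Lambda=(-1,1)$.

\subsection{The case $a=0$}

\begin{proposition}\label{prp.d1}
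Assume \eqref{a6} with $a=0$. Let $g=\sum_{k\geq0}g_k$, where the functions $g_k\in C^2$ are supported in a compact interval $\Lambda_1\subset\Lambda$ and
\begin{equation}
\norm{g_k}_\infty\leq\alpha_k,\qquad\norm{g_k}_{B^1_{1,1}}\leq2^k\alpha_k,\qquad
\alpha:=\Bigl(\sum_k2^k\alpha_k^p\Bigr)^{1/p}<\infty .
\label{d1}
\end{equation}
Then $\norm{D(g)}_p\leq C(p,\Lambda,\Lambda_1)\,\Gamma\alpha$.
\end{proposition}

\begin{proof}
Since $\sum_k\alpha_k\leq C\alpha$, the series converges uniformly and $\norm{g}_\infty\leq C\alpha$. We may therefore assume that the sum is finite. We may also assume that all $g_k$ are real.

Fix an integer $m\geq2p$. For a real $C^2$ function $h$ supported in $\Lambda_1$, insert \eqref{c2} into \eqref{b4}. The term $R$ cancels in the difference, and we obtain $D(h)=D^\flat(h)+D^\sharp(h)$, where
\begin{align*}
D^\flat(h)&=\frac2\pi\Re\sum_{k=0}^{m-1}\int_{y>0}\bar\partial\widetilde h\,(T_{0,k}-T_{1,k})\,dx\,dy,\\
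D^\sharp(h)&=\frac2\pi\Re\int_{y>0}\bar\partial\widetilde h\,(\Theta_{0,m}-\Theta_{1,m})\,dx\,dy .
\end{align*}
Both maps are real linear in $h$. The function $T_{j,k}$ is analytic and $\norm{T_{j,k}(z)}\leq C/y$. By dominated convergence and Stokes' theorem,
$$
\int_{y>0}\bar\partial\widetilde h\;T_{j,k}\,dx\,dy
=\lim_{\eta\to0+}\frac1{2i}\int_\bbR h(x)\,T_{j,k}(x+i\eta)\,dx
$$
in the operator norm. Lemmas~\ref{lma.c3} and \ref{lma.c4} now yield
\begin{equation}
\norm{D^\flat(h)}\leq C\norm{h}_\infty,\qquad
\norm{D^\flat(h)}_p\leq C\Gamma\bigl(\norm{\Ha_h}_p+\norm{h}_\infty\bigr).
\label{d2}
\end{equation}
Next,
\begin{equation}
\norm{D^\sharp(h)}\leq C\norm{h}_\infty,\qquad
\norm{D^\sharp(h)}_1\leq C\Gamma^p\norm{h}_{B^1_{1,1}} .
\label{d3}
\end{equation}
The first bound here follows from \eqref{d2} and $\norm{D(h)}\leq2\norm{h}_\infty$. The second follows from \eqref{b3} and Lemma~\ref{lma.c2} with $r=1$.

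By \eqref{b5} and Lemma~\ref{lma.b1}, $\norm{\Ha_g}_p\leq C\alpha$. Hence $\norm{D^\flat(g)}_p\leq C\Gamma\alpha$ by \eqref{d2}. By \eqref{d3} and Lemma~\ref{lma.b1}, applied to $A_k=D^\sharp(g_k)$ with $\nu=\Gamma^p$, we also have $\norm{D^\sharp(g)}_p\leq C\Gamma\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a4} for $a=0$]
(i) Use \eqref{b2}, with $j_0$ so large that all terms are supported in a fixed compact subinterval of $\Lambda$. In a given layer $f_j$, order the coefficients by decreasing modulus, $c_1^*\geq c_2^*\geq\dots$. Let $g_k$ be the sum of the terms with numbers in $[2^k,2^{k+1})$. The functions $\psi(2^jx-l)$ have bounded overlap and uniformly bounded $B^1_{1,1}$ norms. So \eqref{d1} holds with $\alpha_k=Cc^*_{2^k}$, and
$$
\norm{D(f_j)}_p\leq C\Gamma\norm{c_{j,\cdot}}_{\ell^p}.
$$
Now sum over $j$.

(ii) Choose bounded rational functions $r_k$ of degree at most $2^k$ with
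$$
\norm{f-r_k}_\infty\leq e_{2^k}(f)+4^{-k}\norm{f}_\infty .
$$
Put $g_0=\chi r_0$ and $g_k=\chi(r_k-r_{k-1})$ for $k\geq1$. Then $\chi f=\sum_kg_k$, and by \eqref{b6} the conditions \eqref{d1} hold with $\alpha\leq C\norm{f}_{\calR_p}$.

(iii) Fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$. Apply (ii) to the operators $H_j/t$ and the function $f(t\,\cdot)$. This gives
$$
\norm{D(\chi(\cdot/t)f)}_p\leq C(p)\,\Gamma\norm{f}_{\calR_p},\qquad t>0 .
$$
As $t\to\infty$, the operator on the left converges strongly to $D(f)$.
\end{proof}

\subsection{The case $a>0$}

Here only the resolvent bound \eqref{c3} is needed.

\begin{lemma}\label{lma.d2}
Let $\psi\in C^3(\bbR)$ have compact support and let $z=x+iy$, $y>0$. Then
$\norm{D(\psi((\cdot-x)/y))}_p\leq C_{p,\psi}\,\gamma_p(z)$.
\end{lemma}

\begin{proof}
Write $\psi(t)=\sum_{n\in\bbZ}\psi_n\bigl(\frac{t+i}{t-i}\bigr)^n$. The numbers $\psi_n$ are the Fourier coefficients of a $C^3$ function on the circle, so $\sum\abs{n\psi_n}<\infty$. The operators $u_j=I+2iyR_j(z)$ are unitary, and $\psi((H_j-x)/y)=\sum\psi_nu_j^n$. It remains to use $\norm{u_1^n-u_0^n}_p\leq\abs{n}\norm{u_1-u_0}_p$ and \eqref{c3}.
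\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a4}(i) for $a>0$]
Take $j_0$ so large that all wavelets and bump functions used below are centred in $\Lambda$. By \eqref{b2}, it suffices to prove that a layer $g=\sum_lc_l\psi(2^jx-l)$ satisfies
\begin{equation}
\norm{D(g)}_p\leq C\Gamma2^{ja}\norm{c}_{\ell^p}.
\label{d4}
\end{equation}
Let $E_0,E_1$ be the spectral measures of $H_0,H_1$. Call two half-open dyadic intervals of the same length \emph{neighbours} if they are equal or adjacent. Then $D(g)$ is the sum of the blocks $E_1(I)D(g)E_0(I')$ over the following pairs $(I,I')$:
\begin{enumerate}[\rm (a)]
\item neighbours of length $2^{-j}$;
\item non-neighbours of length $2^{-k}$ whose parents are neighbours, where $j_0<k\leq j$;
\item non-neighbours of length $2^{-j_0}$.
\end{enumerate}
In (a), and in (b) for fixed $k$, the shift from $I$ to $I'$ takes a bounded number of values. For a fixed shift the blocks form an orthogonal sum, so the $p$-th powers of their norms add up.

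A block of type (a) involves only the boundedly many wavelets whose supports meet $I\cup I'$. By Lemma~\ref{lma.d2}, these blocks contribute at most $C\Gamma2^{ja}\norm{c}_{\ell^p}$.

For the other blocks, write
\begin{equation}
E_1(I)D(g)E_0(I')=g(H_1)E_1(I)E_0(I')-E_1(I)E_0(I')g(H_0).
\label{d5}
\end{equation}
Suppose that $I$ meets $\supp g$. Let $3I$ be the union of its neighbours, and let $\phi_I$ be a rescaled bump function equal to $1$ on $I$ and to $0$ outside $3I$. Then $E_1(I)E_0(\bbR\setminus3I)=E_1(I)D(\phi_I)E_0(\bbR\setminus3I)$. By Lemma~\ref{lma.d2},
$$
\norm{E_1(I)E_0(\bbR\setminus3I)}_p\leq C\Gamma\abs{I}^{-a},
$$
and the same holds with $E_0$ and $E_1$ interchanged. So the blocks of type (b) with a given $k$ contribute at most
$$
C\Gamma2^{ka}\Bigl(\sum_{\abs{I}=2^{-k}}\sup_I\abs{g}^p\Bigr)^{1/p}\leq C\Gamma2^{ka}\norm{c}_{\ell^p}.
$$
For type (c), first sum the first term of \eqref{d5} over $I'$ and the second over $I$. A bounded number of terms remains, and they contribute at most $C\Gamma\norm{g}_\infty$. Since $a>0$, summation over $k\leq j$ gives \eqref{d4}.
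\end{proof}

\section{Estimates for the free resolvent}\label{sec.e}

We return to $H_0=-\Delta$ and $H_1=-\Delta+V$. In this section $V$ is bounded and compactly supported, and $V\geq-M$. The constants may depend on $M$, but not otherwise on $V$. Put
$$
v_n=\norm{V}_{L^2(Q_n)},\qquad\omega_n(x)=e^{-\abs{x-n}},\qquad W=\sum_{n\in\bbZ^d}v_n\omega_n^2 .
$$
Clearly,
\begin{equation}
\norm{W}_{L^q}\leq C[V]_q,\qquad\norm{\jap{x}^\rho W}_{L^\infty}\leq C\norm{\jap{x}^\rho V}_{L^\infty}.
\label{e1}
\end{equation}

\subsection{Removing high energies}

We will apply Theorem~\ref{thm.a4} to the operators $h_j=e^{-H_j}$.

\begin{lemma}\label{lma.e1}
There is a factorisation $h_1-h_0=G^*JG$ with $J=J^*$, $\norm{J}\leq1$, such that
$$
G^*G\leq CW,\qquad\norm{G^*G}_p\leq C[V]_p .
$$
\end{lemma}

\begin{proof}
Let $V_n=V\1_{Q_n}$. By Duhamel's formula and the self-adjointness of $h_1-h_0$,
$$
h_1-h_0=\sum_n\omega_nA_n\omega_n,\qquad
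A_n=-\Re\int_0^1\omega_n^{-1}e^{-tH_1}V_ne^{-(1-t)H_0}\omega_n^{-1}\,dt .
$$
For $t\leq1$, the kernel of $e^{-tH_j}$ is non-negative and at most $e^M$ times the free heat kernel. Hence $\norm{\1_{Q_n}e^{-tH_j}\omega_n^{-1}}\leq C$. For $1/2\leq t\leq1$, the two factors in
$$
V_ne^{-tH_j}\omega_n^{-1}=\bigl(V_ne^{-tH_j/2}\omega_n^{-2}\bigr)\bigl(\omega_n^2e^{-tH_j/2}\omega_n^{-1}\bigr)
$$
have Hilbert--Schmidt norms at most $Cv_n$ and $C$ respectively. One of $t$ and $1-t$ is always at least $1/2$, and so $\norm{A_n}_1\leq Cv_n$.

Put $Gu=(\abs{A_n}^{1/2}\omega_nu)_n$ and $J=\bigoplus_n\sign A_n$. Then $h_1-h_0=G^*JG$ and
$$
G^*G=\sum_n\omega_n\abs{A_n}\omega_n\leq CW .
$$
The linear map $c\mapsto\sum_{v_n\neq0}c_nv_n^{-1}\omega_n\abs{A_n}\omega_n$ has norm at most $C$ from $\ell^1$ to $\Sch_1$, and from $\ell^\infty$ to the bounded operators. Interpolate and take $c=v$.
\end{proof}

\subsection{The imaginary part}

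Fix $0<\lambda_0<\lambda_1$. For $\zeta=\lambda+i\eps$ with $\lambda\in[\lambda_0,\lambda_1]$ and $0<\eps\leq1$, put
$$
b_\zeta(\xi)=\frac{\eps^{1/2}}{\bigl\lvert\abs{\xi}^2-\zeta\bigr\rvert}\,\1_{\{\abs{\xi}^2\leq\lambda_1+2\}},\qquad
\sigma_p(\zeta)=\norm{W^{1/2}b_\zeta(-i\nabla)}_{2p}^2 .
$$
We use the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} in the form
\begin{equation}
\norm{W^{1/2}g(-i\nabla)W^{1/2}}_p\leq C\norm{W}_{L^p}\norm{g}_{L^p}.
\label{e2}
\end{equation}
For $d\geq2$, let $\mathcal E_k$ be the Fourier multiplier given by the surface measure of the sphere $\abs{\xi}=k$. Uniformly for $k$ in compact subsets of $(0,\infty)$, one has
\begin{equation}
\norm{F\mathcal E_k\overline F}_{d+1}\leq C\norm{F}_{L^{d+1}}^2,\qquad
\norm{\1_{\{\abs{x}\leq r\}}\mathcal E_k\1_{\{\abs{x}\leq r\}}}\leq Cr .
\label{e3}
\end{equation}
The first bound is due to Frank and Sabin \cite[Theorem 2]{FS}, and the second to Agmon and H\"ormander \cite{AH}.

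\begin{lemma}\label{lma.e2}
\begin{enumerate}[\rm (i)]
\item
Let $1\leq q\leq p$ and $a=s(p,q)-1/p$. Then $\sigma_p(\zeta)\leq C\eps^{-a}\norm{W}_{L^q}$.
\item
Let $p>d/\rho$ and $a_0:=1-\rho+(d-1)/p\neq0$, and put $a=\max\{a_0,0\}$. Then $\sigma_p(\zeta)\leq C\eps^{-a}\norm{\jap{x}^\rho W}_{L^\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=b_\zeta(-i\nabla)$. Since $\norm{b_\zeta}_{L^\infty}^2\leq\eps^{-1}$ and $\norm{b_\zeta}_{L^2}\leq C$, we have
\begin{equation}
\norm{FB}^2\leq\eps^{-1}\norm{F}_{L^\infty}^2,\qquad\norm{FB}_2^2\leq C\norm{F}_{L^2}^2 .
\label{e4}
\end{equation}
Furthermore, for $r\geq1$,
\begin{equation}
\norm{FB}_{2(d+1)}^2\leq C\norm{F}_{L^{d+1}}^2,\qquad\norm{\1_{\{\abs{x}\leq r\}}B}^2\leq Cr .
\label{e5}
\end{equation}
For $d=1$ this follows from the second bound in \eqref{e4}. For $d\geq2$, the part of $b_\zeta^2$ with $\abs{\xi}^2\leq\lambda_0/2$ is uniformly bounded and is handled by \eqref{e2}. The rest of $B^2$ is an integral of the operators $\mathcal E_k$ against a measure of uniformly bounded mass, so \eqref{e3} applies.

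(i) We must show that $\norm{FB}_{2p}^2\leq C\eps^{-a}\norm{F}_{L^{2q}}^2$, where
$$
a=\max\Bigl\{0,\ 1-\frac dq+\frac{d-1}p,\ 1-\frac{d+1}{2q}\Bigr\}.
$$
In the coordinates $(1/q,1/p)$, the triangle $0\leq1/p\leq1/q\leq1$ splits into convex polygons on which $a$ is affine. Their vertices are
$$
(0,0),\quad(1,1),\quad(1,0),\quad\Bigl(\frac2{d+1},\frac1{d+1}\Bigr),\quad\Bigl(\frac2{d+1},0\Bigr).
$$
We have $a=1$ at the first vertex and $a=0$ at the others. At all of them the required bound follows from \eqref{e4} and \eqref{e5}. Complex interpolation of the linear map $F\mapsto FB$ gives it everywhere.

(ii) We have $\jap{x}^{-\rho}\leq C\sum_rr^{-\rho}\1_{\{\abs{x}\leq r\}}$, where $r=1,2,4,\dots$. Apply the inequality $\norm{X}_p\leq\norm{X}^{1-1/p}\norm{X}_1^{1/p}$ to $X=B\1_{\{\abs{x}\leq r\}}B$. Together with \eqref{e4} and \eqref{e5}, it gives
$$
\norm{B\jap{x}^{-\rho}B}_p\leq C\sum_rr^{-\rho+d/p}\min\{r,\eps^{-1}\}^{1-1/p}\leq C\eps^{-a}.\qedhere
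$$
\end{proof}

\subsection{The full resolvent}

Let $\mathcal T$ be the triangular truncation, which multiplies the kernel of a Hilbert--Schmidt operator in $L^2(\bbR^d)$ by $\1_{\{x_1>y_1\}}$. The theorems of Matsaev and Gohberg--Krein \cite[Chapter III]{GK} give
\begin{equation}
\norm{\mathcal TA}_{p,\infty}\leq C_p\norm{A}_p,\qquad1\leq p<\infty .
\label{e6}
\end{equation}

\begin{lemma}\label{lma.e3}
Let $\phi\in C^1(\bbR^d)$ be supported in $\{\abs{\xi}^2\leq\lambda_1+2\}$. Then
$$
\norm{W^{1/2}\phi(-i\nabla)R_0(\zeta)W^{1/2}}_{p,\infty}\leq C\norm{\phi}_{C^1}\bigl(\sigma_p(\zeta)+\norm{W}_{L^p}\bigr).
$$
\end{lemma}

\begin{proof}
Let $\norm{\phi}_{C^1}=1$ and $g=\phi(\xi)/(\abs{\xi}^2-\zeta)$. A piece of $\phi$ supported in $\{\abs{\xi}^2\leq\lambda_0/2\}$ is covered by \eqref{e2}. After a fixed partition of unity and orthogonal changes of coordinates, we may therefore assume that $\xi=(\xi_1,\xi')$ satisfies $\xi_1\geq c>0$ and $\abs{\xi'}^2\leq\lambda_0/2$ on $\supp\phi$. For such $\xi'$, let
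$$
\kappa=(\zeta-\abs{\xi'}^2)^{1/2},\qquad\Re\kappa\asymp1,\quad\Im\kappa\asymp\eps .
$$
Then $g=\phi_1(\xi)/(\xi_1-\kappa)$, where $\phi_1=\phi/(\xi_1+\kappa)$ is uniformly bounded and uniformly Lipschitz in $\xi_1$. Define
\begin{align*}
g_+(\xi)&=\phi_1(\Re\kappa,\xi')\Bigl(\frac1{\xi_1-\kappa}-\frac1{\xi_1-i}\Bigr),\\
g_-(\xi)&=\phi_1(\Re\kappa,\xi')\Bigl(\frac1{\xi_1-\bar\kappa}-\frac1{\xi_1+i}\Bigr),
\end{align*}
and let $g_\pm=0$ for $\abs{\xi'}^2>\lambda_0/2$. With $g_0=(1+\xi_1^2)^{-1}\1_{\{\abs{\xi'}^2\leq\lambda_0/2\}}$, we have
$$
\abs{g-g_+}\leq Cg_0,\qquad\abs{g_+-g_-}\leq C(b_\zeta^2+g_0).
$$
Since $g_0\in L^p$, the term $g-g_+$ is covered by \eqref{e2}. Likewise, by \eqref{e2} and H\"older's inequality,
$$
\norm{W^{1/2}(g_+-g_-)(-i\nabla)W^{1/2}}_p\leq C\bigl(\sigma_p(\zeta)+\norm{W}_{L^p}\bigr).
$$
The functions $W$ and $g_\pm$ are integrable, so the operators $W^{1/2}g_\pm(-i\nabla)W^{1/2}$ are trace class. The poles of $g_\pm$ in $\xi_1$ lie in the half-plane $\pm\Im\xi_1>0$. Hence the kernel of $g_\pm(-i\nabla)$ vanishes for $\pm(x_1-y_1)<0$, and
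$$
W^{1/2}g_+(-i\nabla)W^{1/2}=\mathcal T\bigl(W^{1/2}(g_+-g_-)(-i\nabla)W^{1/2}\bigr).
$$
Now use \eqref{e6}.
\end{proof}

\begin{proposition}\label{prp.e4}
Let $\Lambda$ be an open interval whose closure lies in $(0,1)$. The pair $h_0,h_1$, factorised as in Lemma~\ref{lma.e1}, satisfies \eqref{a6} with the exponent $a$ of Lemma~\ref{lma.e2}. One can take $\Gamma=C[V]_q$ in case {\rm(i)} of that lemma and $\Gamma=C\norm{\jap{x}^\rho V}_{L^\infty}$ in case {\rm(ii)}.
\end{proposition}

\begin{proof}
In both cases $[V]_p$ is dominated by the norm of $V$ appearing in $\Gamma$. Let $z=x+iy$ with $x\in\Lambda$, and let $K(z)=G(h_0-z)^{-1}G^*$. Since $\norm{K(z)}_p\leq C[V]_p/y$, only small $y$ need to be considered. For such $y$ we have $\bar z=e^{-\zeta}$, where $\zeta=\lambda+i\eps$, $\eps\asymp y$, and $\lambda$ lies in a fixed interval $[\lambda_0,\lambda_1]\subset(0,\infty)$.

Using a smooth cut-off equal to $1$ for $\abs{\xi}^2\leq\lambda_1+1$, we can write
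$$
\frac1{e^{-\abs{\xi}^2}-\bar z}=\frac{\phi_\zeta(\xi)}{\abs{\xi}^2-\zeta}+O(1),\qquad
0\leq\Im\frac1{e^{-\abs{\xi}^2}-z}\leq C\bigl(b_\zeta(\xi)^2+1\bigr).
$$
Here $\phi_\zeta$ is as in Lemma~\ref{lma.e3}, with uniformly bounded $C^1$ norm. A bounded multiplier contributes at most $C\norm{G^*G}_p\leq C[V]_p$. For the other terms we use that, by Lemma~\ref{lma.e1}, $G=YW^{1/2}$ with $\norm{Y}\leq C$. Lemma~\ref{lma.e3} then gives
$$
\gamma_p(z)\leq C\bigl(\sigma_p(\zeta)+[V]_p\bigr).
$$
The claim follows from Lemma~\ref{lma.e2} and \eqref{e1}.
\end{proof}

\section{Putting it all together}\label{sec.f}

\subsection{The upper bounds}

It suffices to prove all upper bounds for bounded, compactly supported $V$. Indeed, let $V_k=V\1_{\{\abs{x}\leq k,\ \abs{V}\leq k\}}$. Then $-\Delta+V_k\to-\Delta+V$ in the strong resolvent sense. For $V\in L^{d/2}$ this follows from Sobolev's inequality, and in the other cases from convergence on the core $C_0^\infty$. As $f$ is bounded and continuous, $f(-\Delta+V_k)\to f(-\Delta+V)$ strongly. Truncation does not increase any of our norms of $V$, so the bounds pass to the limit.

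\begin{proof}[Proof of \eqref{a2}]
Take $G=\abs{V}^{1/2}$ and $J=\sign V$. The uniform Sobolev inequality of Frank and Sabin \cite[Theorem 12]{FS}, in its scale invariant case, states that for $d\geq3$
$$
\norm{F_1(-\Delta-z)^{-1}F_2}_{d-1}\leq C_d\norm{F_1}_{L^d}\norm{F_2}_{L^d},\qquad z\in\bbC\setminus[0,\infty).
$$
So for $p\geq d-1$ we have $\gamma_p(z)\leq C\norm{V}_{L^{d/2}}$ on the upper half-plane. Apply Theorem~\ref{thm.a4}(iii).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm.a2} and \ref{thm.a3}]
We have $f(H_j)=f_*(h_j)$, where $f_*(x)=f(-\log x)$ is supported in a fixed compact subinterval of $(0,1)$. The Besov norms of $f$ and $f_*$ are equivalent. So Proposition~\ref{prp.e4} and Theorem~\ref{thm.a4}(i) give \eqref{a3} and \eqref{a4} for $s=a+1/p$, and hence for all larger $s$.

Suppose that $a=0$. Choose $\chi\in C_0^\infty(0,\infty)$ equal to $1$ on $I_0$, and decompose $f=\chi f$ as in the proof of Theorem~\ref{thm.a4}(ii). The change of variable preserves the conditions \eqref{d1} up to a constant factor. Proposition~\ref{prp.d1}, applied to $h_0,h_1$, gives the bounds with $\norm{f}_{\calR_p}$.
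\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.a5}]
First let $f$ be a fixed smooth function vanishing near $+\infty$. On $[-M,\infty)$ we have $f(x)=f_*(e^{-x})$ with $f_*\in C_0^\infty(\bbR)$. The Fourier representation of $f_*$ and Lemma~\ref{lma.e1} give
$$
\norm{D(f)}_p\leq C\norm{h_1-h_0}_p\leq C[V]_p .
$$
The function $(x-\mu)_-$ is the sum of such an $f$ and a $B^1_{1,1}$ function with compact support in $(0,\infty)$. Since $s(1,1)=1$, the first bound follows from Theorem~\ref{thm.a2}.

For the second bound, note that $s(2,2d/(d+1))=1/2$, so $a=0$. The function $\theta_{\mu/2}$ is covered by the first step. The difference $\theta_\eps-\theta_{\mu/2}$ is uniformly bounded and supported in $[\mu/2,3\mu/2]$. It is a sum of $O(\abs{\log\eps})$ rescaled bump functions, so its $B^1_{1,1}$ norm is $O(\abs{\log\eps})$. After the change of variable, apply Proposition~\ref{prp.d1} with a single non-zero term $g_k$, where $2^k\asymp\abs{\log\eps}$.
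\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of necessity in Theorems~\ref{thm.a1}, \ref{thm.a2} and \ref{thm.a3}]
Fix $\lambda$ in the interior of $I_0$, and fix $\psi\in C_0^\infty(\bbR)$ with $\psi(t)=t$ for $\abs{t}\leq2$. For small $\eps>0$ let
$$
f_\eps(x)=\psi((x-\lambda)/\eps),\qquad\Pi=\1_{[\lambda-\eps,\lambda+\eps]}(H_0).
$$
Then $\norm{f_\eps}_{B^s_{p,1}}\leq C\eps^{1/p-s}$, while $\norm{f_\eps}_{\calR_p}$ is finite and independent of $\eps$.

Take $V=t\1_\Omega$, where $\Omega$ is a bounded set. By the Daletskii--Krein formula, $t^{-1}\Pi D(f_\eps)\Pi\to\eps^{-1}\Pi\1_\Omega\Pi$ as $t\to0+$. Thus \eqref{a3} implies
\begin{equation}
\norm{\Pi\1_\Omega\Pi}_p\leq C\eps^{1+1/p-s}\,[\1_\Omega]_q .
\label{f1}
\end{equation}

Let $\Sigma=\{\xi:\bigl\lvert\abs{\xi}^2-\lambda\bigr\rvert\leq\eps\}$. Suppose that $\Sigma$ contains $N$ disjoint sets $\tau_i$ of equal measure $\abs{\tau}$, such that $\abs{(\xi-\xi')\cdot x}\leq1$ whenever $\xi,\xi'\in\tau_i$ and $x\in\Omega$. The functions $u_i$ with Fourier transforms $\abs{\tau}^{-1/2}\1_{\tau_i}$ are orthonormal and lie in the range of $\Pi$. They satisfy $\abs{u_i}^2\geq c\abs{\tau}$ on $\Omega$. Hence
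$$
\norm{\Pi\1_\Omega\Pi}_p\geq\Bigl(\sum_i(\1_\Omega u_i,u_i)^p\Bigr)^{1/p}\geq cN^{1/p}\abs{\tau}\abs{\Omega}.
$$
We insert this into \eqref{f1} for four choices of the sets.
\begin{enumerate}[\rm (1)]
\item
Let $\Omega$ be a small fixed ball, $N=1$ and $\tau_1=\Sigma$. Then $\eps\leq C\eps^{1+1/p-s}$, so $s\geq1/p$.
\item
Let $\Omega$ be the ball $\abs{x}\leq\eps^{-1}$, and take $N\asymp\eps^{1-d}$ balls $\tau_i$ of radius $c\eps$. Then $\eps^{-(d-1)/p}\leq C\eps^{1+1/p-s-d/q}$, so $s\geq1+d/p-d/q$.
\item
Let $\tau_1$ be a box with one side $c\eps$ normal to the sphere $\abs{\xi}^2=\lambda$ and $d-1$ sides $c\eps^{1/2}$. Let $\Omega$ be the dual box, of volume $\eps^{-(d+1)/2}$; this is Knapp's example. Then $1\leq C\eps^{1+1/p-s-(d+1)/(2q)}$, so $s\geq1+1/p-(d+1)/(2q)$.
\item
Keep $\eps$ fixed, let $\Omega$ be the ball $\abs{x}\leq r$ with $r\to\infty$, and take $N\asymp r^d$ balls $\tau_i$ of radius $c/r$. Then $r^{d/p}\leq Cr^{d/q}$, so $q\leq p$.
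\end{enumerate}
This completes the proof of Theorem~\ref{thm.a2}.

If \eqref{a4} holds, then so does \eqref{f1} with $\norm{\jap{x}^\rho\1_\Omega}_{L^\infty}$ in place of $[\1_\Omega]_q$. The choices (1) and (2) give $s\geq1/p$ and $s\geq1-\rho+d/p$. This completes the proof of Theorem~\ref{thm.a3}.

Finally, \eqref{a2} implies $\norm{\Pi\1_\Omega\Pi}_p\leq C\eps\abs{\Omega}^{2/d}$. The choice (2) gives $\eps^{-(d-1)/p}\leq C\eps^{-1}$, that is, $p\geq d-1$. This completes the proof of Theorem~\ref{thm.a1}.
\end{proof}

\end{document}
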